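\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mcA}{\mathcal A}
\newcommand{\mcC}{\mathcal C}
\newcommand{\mcD}{\mathcal D}
\newcommand{\mcE}{\mathcal E}
\newcommand{\mcG}{\mathcal G}
\newcommand{\Cob}{\mathsf{Cob}}
\newcommand{\ECob}{\mathsf{ECob}}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\IET}{\mathsf{IET}}
\newcommand{\SAF}{\mathsf{SAF}}
\newcommand{\fr}{\mathsf{fr}}
\newcommand{\up}{\mathsf{up}}
\newcommand{\rmH}{\mathrm H}
\newcommand{\lra}{\longrightarrow}

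\title{Foam cobordism in all dimensions and higher K-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The cobordism group of weighted oriented $n$-foams is computed for every $n$, with explicit generators and a complete set of invariants, one of which extends the Sah--Arnoux--Fathi invariant. The $n$-th K-group of the assembler of intervals accounts for the whole group exactly when $n\le 3$, and for its framed version in all dimensions. The same method identifies the cobordism group of decorated $n$-foams in $\R^{n+1}$ with $K_n$ for any exact category, as predicted by Gepner, Im, Khovanov and Kitchloo, and for any assembler. Cobordism groups of unoriented weighted foams in $\R^{n+1}$ are determined as well.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An \emph{$n$-foam} is a polyhedron that looks locally like the $n$-skeleton of the cell decomposition dual to a triangulated $(n+1)$-manifold. One-foams are trivalent graphs, and two-foams are the singular surfaces familiar from link homology. A foam is \emph{weighted} if its facets carry positive real numbers, which add when two thin facets merge into a thick one. Denote by $\Cob^n_{>0}$ the group of closed weighted oriented $n$-foams modulo cobordism.

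Im and Khovanov~\cite{IK} proved that
\begin{equation}\label{eq_IK}
\Cob^1_{>0}\ \cong\ \Lambda^2_\Q\R\ \cong\ \rmH_1(\Aut_\IET,\Z)\ \cong\ K_1(\mcC_Z).
\end{equation}
Here $\Aut_\IET$ is the group of interval exchange transformations, $\mcC_Z$ is Zakharevich's assembler of intervals~\cite{Za1,Za2}, and the middle isomorphism is the Sah--Arnoux--Fathi ($\SAF$) invariant. They proposed that $n$-foams decorated by an exact category or an assembler $\mcC$ should be related to $K_n(\mcC)$ for all $n$. For exact categories, Gepner, Im, Khovanov and Kitchloo~\cite{GIKK} made this more precise. They sketched a map from $K_n(\mcC)$ to the cobordism group of decorated $n$-foams in $\R^{n+1}$, expected it to be bijective, and proved that the two groups agree for rings when $n\le1$. Peng~\cite{Pe} has recently given a related description of the K-theory of symmetric monoidal categories, conditional on certain compatibility and geometric realization properties. On the algebraic side, all the groups $K_n(\mcC_Z)$ were computed by Malkiewich~\cite{Ma}, with explicit generators given by Lemann~\cite{Le}, and the homology of $\Aut_\IET$ was found by Tanner~\cite{Ta}; see also~\cite{KLMMS}.

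The present paper extends \eqref{eq_IK} to all dimensions and establishes the predicted correspondence with K-theory.

Section~\ref{sec_foams} proves a Pontryagin--Thom theorem for decorated foams, Theorem~\ref{thm_PT}. The idea of pulling back a dual skeleton is classical. It appears in the transversality theorem of Buoncristiano, Rourke and Sanderson~\cite{BRS} and in the classification of diagrams labelled by a cubical set due to Fenn, Rourke and Sanderson~\cite{FRS}, and it is the strategy suggested in~\cite{GIKK}. Our main step is a relative version, Proposition~\ref{prop_realize}, which starts from an arbitrary foam on the boundary and allows flat connections on all strata.

In Section~\ref{sec_weighted} we show that
\[
\Cob^n_{>0}\ \cong\ \bigoplus_{0\le 4j\le n}\Omega^{SO}_{4j}\otimes\Lambda_\Q^{n+1-4j}\R ,
\]
where $\Omega^{SO}_*$ is the oriented cobordism ring (Theorem~\ref{thm_weighted}). The summand $j=0$ is $K_n(\mcC_Z)$. It is detected by a sum over the vertices of the foam, which generalizes the $\SAF$ invariant. The other summands are detected by weighted Pontryagin numbers, and they disappear for framed foams.

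Section~\ref{sec_K} identifies the cobordism group of $\mcC$-decorated $n$-foams in $\R^{n+1}$ with $K_n(\mcC)$, for all $n$ and every exact category, ring or assembler (Theorem~\ref{thm_K}). Section~\ref{sec_variations} treats unoriented weighted foams in $\R^{n+1}$. Their cobordism groups form a quadratic Lie algebra, and the case $n=1$ answers a question in~\cite[Section 3]{IK}.

We work in the piecewise linear (PL) category throughout, with~\cite{RS} as a general reference. As in~\cite{IK}, non-embedded weighted foams come with an order of the two thin facets at each seam. We do not treat non-embedded foams with unordered seams, or the $\infty$-categorical part of the conjecture in~\cite[Section 2]{GIKK}.

\section{Decorated foams and their classifying maps}\label{sec_foams}

\subsection{Foams and their thickenings}

For a nonempty finite set $I$ put
\[
V_I=\R^I/\R(1,\dots,1),\qquad R_i=\{x\in V_I : x_i\ge x_j \text{ for all } j\},\qquad \Theta_I=\bigcup_{i\ne j}R_i\cap R_j .
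\]
The sets $R_i$ are the \emph{regions}, their double intersections the \emph{facets}, and their triple intersections the \emph{seams}. For $|I|=2,3,4$ the space $\Theta_I$ is a point, a tripod, and the cone on the 1-skeleton of a tetrahedron. In general it is the interior of the standard foam of~\cite[Section 2]{GIKK}.

Let $W$ be a compact manifold. A compact subpolyhedron $F$ is a \emph{foam in $W$} if the germ of $(W,F)$ at each point is isomorphic to the germ of $(V_I,\Theta_I)\times E$ at the origin, for some $I$. Here $E$ is a Euclidean space at interior points of $W$ and a closed half-space at boundary points. Then $\partial F=F\cap\partial W$ is a foam in $\partial W$. Write $I_x$ for the set of local components of $W\setminus F$ at $x$, which a chart identifies with $I$. For $y$ near $x$ there is an injection $I_y\to I_x$.

An (abstract) \emph{$n$-foam} is a compact polyhedron $F$ together with a map $\widetilde F\to F$ which is isomorphic, locally on $F$, to
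\[
\bigsqcup_{i\in I}\partial R_i\times E\lra\Theta_I\times E,\qquad |I|\ge2,\quad \dim E=n+2-|I|.
\]
Thus $\widetilde F$ records the two sides of each facet and how they are joined. We will see in Section~\ref{subsec_weighted} that for weighted foams $\widetilde F$ is not additional data.

The \emph{thickening} $N(F)$ is the mapping cylinder of $\widetilde F\to F$. It is a polyhedron, since this map is finite-to-one. The maps $(x,t)\mapsto x+te_i$ are homeomorphisms $\partial R_i\times[0,\infty)\to R_i$. Therefore $N(F)$ is an $(n+1)$-manifold with boundary $N(\partial F)\cup\widetilde F$, and $F$ is a foam in it.

Conversely, let $F$ be a foam in $W$. Cutting $W$ along $F$ gives a manifold, the new part $\widetilde F$ of whose boundary makes $F$ an abstract foam. A collar on $\widetilde F$ identifies $N(F)$ with a neighbourhood of $F$ in $W$.

An \emph{orientation} of $F$ is an orientation of $N(F)$. A \emph{framing} of $F$ is a stable trivialization of the tangent microbundle of $N(F)$.

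\subsection{Decorations}

A \emph{label category} is a small category $\mcD$ with a functor $p$ to nonempty finite sets and injections, such that:
\begin{itemize}
\item[(D1)] for each object $d$, sending $d'\to d$ to the image of $p(d')\to p(d)$ is an equivalence from $\mcD/d$ to the poset of nonempty subsets of $p(d)$;
\item[(D2)] there is exactly one object $*$ with $|p(*)|=1$, and its automorphism group is trivial.
\end{itemize}
By (D1), a label $d$ can be restricted to any nonempty subset of $p(d)$, uniquely up to a unique isomorphism. The object $*$ is the base point of the classifying space $B\mcD$.

\begin{example}\label{ex_groupoid}
Let $\mcG_\bullet$ be a semi-simplicial groupoid (faces but no degeneracies) with $\mcG_0$ trivial. Take as objects of $\mcD$ the pairs $(k,g)$ with $g\in\mcG_k$, and put $p(k,g)=[k]=\{0,\dots,k\}$. A morphism $(l,h)\to(k,g)$ is an increasing injection $\alpha:[l]\to[k]$ together with an isomorphism $h\cong\alpha^*g$. This is a label category. By Thomason's theorem~\cite{Th}, $B\mcD$ is homotopy equivalent to the realization $\|B\mcG_\bullet\|$ of the semi-simplicial space $k\mapsto B\mcG_k$. For a simplicial groupoid this agrees up to homotopy with the usual realization~\cite[Appendix A]{Se}. If the $\mcG_k$ are sets, $B\mcD$ is exactly the barycentric subdivision of $\|\mcG_\bullet\|$.
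\end{example}

For a triangulation $T$, write $\sigma\le\tau$ if $\sigma$ is a face of $\tau$. Let $P(T)$ be the category of simplices, with one arrow $\tau\to\sigma$ whenever $\sigma\le\tau$. Suppose that $T$ triangulates $W$ with the foam $F$ as a subcomplex. The sets $I_x$ are constant along open simplices, and they form a functor $I$ on $P(T)$.

A \emph{$\mcD$-decoration} of $F$ is a functor $\Phi:P(T)\to\mcD$ together with an identification $p\Phi\cong I$. Morphisms of $\mcD$ over bijections are invertible. So a decoration consists of a flat bundle of labels on each stratum, with compatible restriction maps to the adjacent strata.

By (D1) and (D2), a functor given only on the simplices of $F$ extends uniquely to $P(T)$, with value $*$ on the other simplices. Decorations therefore make sense for abstract foams, and they extend to $N(F)$ and to any ambient manifold.

If $S$ subdivides $T$, we pull decorations back along the functor $c:P(S)\to P(T)$ taking a simplex to its carrier. Decorations that become isomorphic on a common subdivision are identified. Since $BP(T)$ is the barycentric subdivision of $T$, a decoration has a \emph{classifying map}
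\[
B\Phi:\ W\lra B\mcD ,
\]
which sends all closed simplices disjoint from $F$ to $*$. The map $Bc$ is homotopic to the identity within the simplices of $T$. Subdivision thus changes $B\Phi$ by a homotopy compatible with restriction to subcomplexes, and we suppress these homotopies.

\subsection{Realizing a map by a foam}

We need two local facts.

\begin{lemma}\label{lem_max}
\begin{enumerate}
\item (Merging.) Let $q:I\to J$ be a surjection. The union of the facets $R_i\cap R_{i'}$ with $q(i)\ne q(i')$ is embedded in $V_I$ as $\Theta_J\times\R^{|I|-|J|}$. Its regions are the unions $\bigcup_{q(i)=j}R_i$.
\item (Stacking.) The decomposition of $V_I\times V_J\times\R$ into the sets $R_i\times V_J\times\R_{\le0}$ and $V_I\times R_j\times\R_{\ge0}$ is isomorphic to the decomposition of $V_{I\sqcup J}$ into regions.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $I_j=q^{-1}(j)$ and consider
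\[
V_I\lra V_J\times\prod_{j\in J}V_{I_j},\qquad x\longmapsto\Big(\big(\max_{i\in I_j}x_i\big)_j,\ (x|_{I_j})_j\Big).
\]
This is a PL homeomorphism; its inverse shifts each element of $V_{I_j}$ to have the prescribed maximum. It takes $R_i$ to the set where the first coordinate lies in $R_{q(i)}$ and the coordinate in $V_{I_{q(i)}}$ lies in $R_i$. This gives (1). For (2), apply it to the obvious map from $I\sqcup J$ to a two-element set.
\end{proof}

\begin{lemma}\label{lem_cancel}
Let $(Y,Y_0)$ be a polyhedral pair and $y\in Y$. If $(Y,Y_0)\times\R$ at $(y,0)$ is modelled on $(V_I,\Theta_I)\times\R^s$, then $s\ge1$ and $(Y,Y_0)$ at $y$ is modelled on $(V_I,\Theta_I)\times\R^{s-1}$.
\end{lemma}

\begin{proof}
Let $L$ be the link pair of $y$, and $L_I$ that of the origin in $(V_I,\Theta_I)$. PL invariance of links gives an isomorphism of pairs $S^0*L\cong S^{s-1}*L_I$. A point of $S^0$ has link $L$, so the subpolyhedron has $|I|$ local complementary components there. In $S^{s-1}*L_I$ only the points of $S^{s-1}$ have this many, and their link is $S^{s-2}*L_I$. Hence $s\geq 1$ and $L\cong S^{s-2}*L_I$.
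\end{proof}

\begin{prop}\label{prop_realize}
Let $W$ be a compact manifold and $F$ a $\mcD$-decorated foam in $M=\partial W$. Suppose that the classifying map of $F$ extends to a map $f:W\to B\mcD$. Then $F$ is the boundary of a $\mcD$-decorated foam in $W$. If $F$ is empty, this foam can be chosen so that its classifying map is homotopic to $f$ relative to $M$.
\end{prop}

\begin{proof}
\emph{Step 1: replacing $f$ by a functor.} Triangulate $W$ by $T_0$, so that the decoration of $F$ is defined on $T_0|_M$. Let $K$ be the nerve of the face poset of $T_0$, and $X$ the nerve of $\mcD^{\mathrm{op}}$. The decoration is a simplicial map to $X$ from the subcomplex of $K$ corresponding to $M$.

By Kan's theorem~\cite{Kan}, $\mathrm{Ex}^\infty X$ is a Kan complex and $X\to\mathrm{Ex}^\infty X$ is a weak equivalence. So $f$ is represented, relative to $M$, by a map $K\to\mathrm{Ex}^\infty X$. As $K$ is finite, this map lands in some $\mathrm{Ex}^kX$. Its adjoint is a functor
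\[
\Phi:P(T)\lra\mcD ,
\]
where $T$ is the $k$-th barycentric subdivision of $T_0$. Last vertex maps are carrier maps, so $\Phi$ restricts to the given decoration on $M$, and $B\Phi\simeq f$ relative to $M$.

Write $A_\sigma=p\Phi(\sigma)$. For $\sigma\le\tau$ there is an injection $A_\tau\to A_\sigma$, and $A_\sigma=I_\sigma$ for $\sigma\subset M$.

\emph{Step 2: an undecorated foam.} The vertices of the barycentric subdivision $T'$ are the simplices $\sigma\in T$. Let $\lambda_\sigma$ be the barycentric coordinates of $T'$. For $x\in W$, let $J_x$ be the set of those $\sigma$ for which $\lambda_\sigma(x)$ is maximal. It is a chain of faces of the carrier $c(x)\in T$ of $x$. Attach a collar to get $W^+=W\cup M\times[-1,0]$, with $M\times0=\partial W$, and put
\[
G=\{x\in W:|J_x|\ge2\}\ \cup\ M\times0\ \cup\ F\times[-1,0].
\]
We claim that $G$ is a foam in $W^+$, whose set $E_z$ of local regions at $z$ is
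\[
J_x \ \text{ for } z=x\in\operatorname{int}W,\qquad J_x\sqcup I_x\ \text{ for } z=(x,0),\qquad I_x\ \text{ for } z=(x,t),\ t<0.
\]

The last case is clear. For the other two, let $x$ lie in the interior of a simplex $\rho$ of $T'$, viewed as a set of vertices. The coordinates $(\lambda_\sigma)_{\sigma\in\rho}$, taken modulo constants, and the remaining coordinates give an open embedding of the open star of $\rho$ into $V_\rho\times C$. Here $C$ is the infinite cone on the link of $\rho$. Each subcomplex containing $\rho$ corresponds to $V_\rho$ times a subcone.

Near $x$, the largest barycentric coordinate is always one of those in $J=J_x$. Split off the factor $V_J$ from $V_\rho$. Then $W$ near $x$ is $V_J\times Y$, where $Y$ is the product of $C$ and a Euclidean space, and the set $\{|J_y|\ge2\}$ is $\Theta_J\times Y$. If $x$ is an interior point, the link of $\rho$ is a sphere and $Y$ is Euclidean, which proves the first case.

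If $x\in M$, the pair $(M,F)$ near $x$ has the form $V_J\times(Y_M,Y_F)$. By repeated use of Lemma~\ref{lem_cancel}, $(Y_M,Y_F)$ is modelled on $(V_{I_x},\Theta_{I_x})\times\R^s$ for some $s$. The link of $\rho$ in $W$ is a ball bounded by its link in $M$, so $Y\cong Y_M\times[0,\infty)$ relative to $Y_M$. Thus $W^+$ near $(x,0)$ is $V_{I_x}\times V_J\times\R\times\R^s$, decomposed as in Lemma~\ref{lem_max}(2). This proves the claim.

\emph{Step 3: merging regions.} For $z\in W$, let $\mu(z)$ be the smallest simplex in the chain $J_z$. For $z=(x,t)$ with $t<0$, let $\mu(z)=c(x)$. If $r:W^+\to W$ collapses the collar, then
\begin{equation}\label{eq_mu}
\mu(z)\le c(r(z)),\qquad\text{and}\qquad \mu(z)\le\mu(z')\ \text{ for all } z' \text{ near } z .
\end{equation}
Choose an element $\alpha_\sigma\in A_\sigma$ for each $\sigma\in T$, and define a colouring $q_z:E_z\to A_{\mu(z)}$ as follows. An element $\sigma\in J_x$ goes to the image of $\alpha_\sigma$ under $A_\sigma\to A_{\mu(z)}$. On $I_x=A_{c(x)}$ we use the injection $A_{c(x)}\to A_{\mu(z)}$. By functoriality of $A$, for $z'$ near $z$ the composites
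\[
E_{z'}\to E_z\to A_{\mu(z)}\qquad\text{and}\qquad E_{z'}\to A_{\mu(z')}\to A_{\mu(z)}
\]
agree. Put $I'_z=q_z(E_z)$ and $F'=\{z:|I'_z|\ge2\}$.

The map $A_{\mu(z')}\to A_{\mu(z)}$ is injective. So near $z$, the set $F'$ is the union of the facets of $G$ which separate regions of different $q_z$-colours. By Lemma~\ref{lem_max}(1), $F'$ is a foam in $W^+$ with sets of local regions $I'_z$, and the inclusions $I'_z\subset A_{\mu(z)}$ are natural. On $M\times[-1,0)$ the colourings are bijective, so there $F'$ equals $F\times[-1,0)$.

\emph{Step 4: the decoration.} Choose a triangulation $S$ of $W^+$ in which $F'$ is a subcomplex and $\mu$ and $cr$ are constant on open simplices. By \eqref{eq_mu}, $\mu$ and $cr$ are functors $P(S)\to P(T)$, and there is a natural transformation $cr\to\mu$.

For $s\in S$, let $\Psi(s)\to\Phi(\mu(s))$ be a restriction of $\Phi(\mu(s))$ to $I'_s$, chosen to be the identity over $M\times\{-1\}$. By (D1), $\Psi$ becomes a functor in a unique way that makes these morphisms natural. It is a decoration of $F'$ extending that of $F$. The natural transformations
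\[
\Psi\lra\Phi\mu\longleftarrow\Phi cr
\]
are identities over $M\times\{-1\}$. They give a homotopy from $B\Psi$ to $B(\Phi cr)\simeq fr$, which is constant on the boundary if $F$ is empty. Finally, use a collar to identify $W^+$ with $W$. Then $r$ becomes homotopic to the identity relative to the boundary.
\end{proof}

\subsection{Cobordism groups of decorated foams}

Let $\Cob^n(\mcD)$ be the group of closed oriented $\mcD$-decorated $n$-foams modulo boundaries of oriented decorated $(n+1)$-foams. Addition is disjoint union, and the cylinder $F\times[0,1]$ provides inverses. Define $\Cob^{n,\fr}(\mcD)$ in the same way for framed foams.

Identify $\R^{n+1}$ with the interior of a cube $Q$. Let $\ECob^n(\mcD)$ be the set of decorated foams in $\R^{n+1}$, modulo cobordisms in $\R^{n+1}\times[0,1]$. Addition places two foams side by side. Write $\Omega^{PL}_*$ for oriented PL bordism and $\pi^s_*$ for stable homotopy groups.

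\begin{theorem}\label{thm_PT}
For any label category $\mcD$ and any $n\ge0$, classifying maps give isomorphisms
\[
\Cob^n(\mcD)\cong\Omega^{PL}_{n+1}(B\mcD,*),\qquad \Cob^{n,\fr}(\mcD)\cong\pi^s_{n+1}(B\mcD),\qquad \ECob^n(\mcD)\cong\pi_{n+1}(B\mcD).
\]
\end{theorem}

\begin{proof}
A closed foam $F$ gives a map $(N(F),\partial N(F))\to(B\mcD,*)$. If $F=\partial F'$, then $\partial N(F')=N(F)\cup\widetilde{F'}$, and $\widetilde{F'}$ maps to $*$. So $N(F')$ is a null-bordism, and the first homomorphism is well defined.

To see that it is onto, take $f:(W,\partial W)\to(B\mcD,*)$ with $\dim W=n+1$. By Proposition~\ref{prop_realize}, we may assume that $f$ is the classifying map of a closed foam $F$ in the interior of $W$. Triangulate so that $N(F)\subset W$ is a subcomplex. The closure of its complement maps to $*$, so $W\times[0,1]$ is a bordism of pairs from $W$ to $N(F)$.

Suppose that $F$ is in the kernel. Then $N(F)$ lies in the boundary of a compact oriented $(n+2)$-manifold $W$, and its classifying map extends to a map $W\to B\mcD$ that sends the rest of $\partial W$ to $*$. On $\partial W$ this is the classifying map of $F$, viewed as a foam in $\partial W$. Proposition~\ref{prop_realize} gives a decorated foam in $W$ with boundary $F$, and this foam inherits an orientation from $W$.

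Framings also pass to codimension zero submanifolds, so the same argument identifies $\Cob^{n,\fr}(\mcD)$ with the framed PL bordism group of $(B\mcD,*)$. By smoothing theory~\cite{HM} this is the smooth framed bordism group, which is $\pi^s_{n+1}(B\mcD)$.

A foam in $\R^{n+1}$ gives a map $(Q,\partial Q)\to(B\mcD,*)$. Cobordisms give homotopies, and placing foams side by side gives the product in $\pi_{n+1}$. Surjectivity is Proposition~\ref{prop_realize} for $W=Q$ with the empty foam on the boundary. Injectivity is the same proposition for $W=Q\times[0,1]$, with the two given foams on the bottom and top faces.
\end{proof}

\section{Weighted foams and interval exchange transformations}\label{sec_weighted}

\subsection{Weighted oriented $n$-foams}\label{subsec_weighted}

Let $(H,+)$ be a semigroup; the main case is $H=\R_{>0}$. Given $a_1,\dots,a_k\in H$ and an orientation of $V_{[k]}\times E$, decorate $\Theta_{[k]}\times E$ as follows.
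\begin{itemize}
\item For $i<j$, the facet $f_{ij}=(R_i\cap R_j)\times E$ has weight $a_{i+1}+\dots+a_j$. It is oriented as part of the boundary of $R_i\times E$.
\item At the seam with indices $i<j<l$, the facet $f_{il}$ is thick, $f_{ij}$ is the first thin facet, and $f_{jl}$ is the second.
\end{itemize}
An \emph{$H$-weighted oriented $n$-foam} is a compact $n$-dimensional polyhedron with weights and orientations of facets, and with a first thin, a second thin and a thick facet specified along each seam, which is locally isomorphic to one of these models. For $n\le2$ this is the definition in~\cite[Section 2]{IK}. Denote the cobordism groups by $\Cob^n_H$, and by $\Cob^n_{>0}$ when $H=\R_{>0}$.

Such a foam has a canonical $\widetilde F$. Take a lower and an upper copy of each facet. Along each seam, join
\begin{itemize}
\item the lower copies of the first thin facet and of the thick facet,
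\item the upper copies of the second thin facet and of the thick facet,
\item the upper copy of the first thin facet and the lower copy of the second.
\end{itemize}
In a chart, the lower copy of $f_{ij}$ lies in $\partial R_i\times E$ and the upper copy in $\partial R_j\times E$, so $\widetilde F$ has the required local form. The orientation of a facet and the direction from its lower to its upper side orient $N(F)$, consistently in every chart.

The sets $I_x$ are now ordered, and the weights are a decoration by the label category $\mcD_H$ of the bar construction $\mcG_k=H^k$ (Example~\ref{ex_groupoid}). Conversely, an oriented $\mcD_H$-decorated foam has weights, orientations and orders as above. Hence $\Cob^n_H=\Cob^n(\mcD_H)$. We write $\Cob^{n,\fr}_H$ for the framed version.

The space $B\mcD_H=BH$ has one $k$-cell $[a_1|\cdots|a_k]$ for each element of $H^k$. It is the classifying space of the monoid obtained by adjoining a unit to $H$.

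\begin{prop}\label{prop_H}
For every semigroup $H$,
\[
\Cob^n_H\cong\Omega^{PL}_{n+1}(BH,*),\qquad \Cob^{n,\fr}_H\cong\pi^s_{n+1}(BH).
\]
If $H$ is commutative with group completion $A$, then $BH$ can be replaced by $BA=K(A,1)$.
\end{prop}

\begin{proof}
The first part is Theorem~\ref{thm_PT}. For the second, consider the category with objects $x\in A$ and arrows $h:x\to x+h$, for $h$ in the monoid. Any two objects map to a common one. If $h,h'$ are parallel arrows, then $h+u=h'+u$ for some $u$. So this category is filtered, hence contractible, and $BH\to BA$ is a homotopy equivalence by Quillen's Theorem A~\cite{Qu}.
\end{proof}

\subsection{Invariants and torus foams}

Now let $H=\R_{>0}$, so that $BH\simeq B\R$, with $\R$ discrete. For $k\ge1$, the Pontryagin product is an isomorphism $\Lambda^k_\Q\R\to\rmH_k(B\R,\Z)$ \cite[Theorem V.6.4]{Br}. Its inverse is given on the bar complex by
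\begin{equation}\label{eq_bar}
[a_1|\cdots|a_k]\longmapsto\tfrac1{k!}\,a_1\wedge\dots\wedge a_k .
\end{equation}

Let $F$ be a closed weighted oriented $n$-foam, with thickening $N$ and classifying map $f$. For a partition $\omega$ with $4|\omega|\le n$, let $p_\omega(N)$ be the corresponding product of rational Pontryagin classes. These classes are defined for PL manifolds. The \emph{weighted Pontryagin number}
\[
\nu_\omega(F)=f_*\big(p_\omega(N)\cap[N,\partial N]\big)\ \in\ \rmH_{n+1-4|\omega|}(B\R,*;\Q)=\Lambda_\Q^{n+1-4|\omega|}\R
\]
depends only on the bordism class of $(N,f)$, so it is a cobordism invariant of $F$. Write $\nu$ for the invariant of the empty partition.

A \emph{vertex} of $F$ is a point $v$ modelled on the origin of $\Theta_{[n+1]}$. It has weights $a_1(v),\dots,a_{n+1}(v)$. Put $\epsilon(v)=1$ if the basis $e_1-e_0,\dots,e_{n+1}-e_0$ of $V_{[n+1]}$ gives the orientation of $N$ at $v$, and $\epsilon(v)=-1$ otherwise.

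\begin{prop}\label{prop_vertex}
The invariant $\nu$ is a sum over the vertices:
\[
\nu(F)=\frac1{(n+1)!}\sum_v\epsilon(v)\,a_1(v)\wedge\dots\wedge a_{n+1}(v).
\]
\end{prop}

\begin{proof}
The map $f$ lands in the $(n+1)$-skeleton of $BH$. The preimage of the barycentre of the cell $[a_1|\cdots|a_{n+1}]$ is the set of vertices with these weights. Near a vertex $v$, use barycentric coordinates to view the cell as a subset of $V_{[n+1]}$. Then $f$ sends each region $R_i$ into $R_i$. The regions are convex cones containing no line, so the straight-line homotopy from $f$ to a chart at $v$ misses the origin away from $v$. The local degree of $f$ at $v$ is therefore $\epsilon(v)$. Thus $f_*[N,\partial N]=\sum_v\epsilon(v)[a_1(v)|\cdots|a_{n+1}(v)]$, and we apply \eqref{eq_bar}.
\end{proof}

Given $a_1,\dots,a_k>0$, triangulate $\R^k$ by the simplices with ordered vertices
\[
x,\quad x+e_{\pi(1)},\quad\dots,\quad x+e_{\pi(1)}+\dots+e_{\pi(k)},\qquad x\in\Z^k,\ \pi\in S_k .
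\]
The dual $(k-1)$-skeleton is a foam, as in Step 2 above. Weight the facet dual to an edge by the increment of $\sum a_ix_i$ along that edge. The result descends to a weighted $(k-1)$-foam $U(a_1,\dots,a_k)$ in the torus $\R^k/\Z^k$, which orients and frames it. This \emph{torus foam} has one vertex for each $\pi$, with weights $a_{\pi(1)},\dots,a_{\pi(k)}$ and sign $\operatorname{sgn}\pi$. Hence
\begin{equation}\label{eq_torus}
\nu\big(U(a_1,\dots,a_k)\big)=a_1\wedge\dots\wedge a_k .
\end{equation}
The foam $U(a)$ is a point of weight $a$. The foam $U(a,b)$ is the closure of the exchange of two intervals of lengths $a$ and $b$. So for $n=1$ the invariant $\nu$ is, up to a sign convention, the extension of $\frac12\SAF$ to foams constructed in~\cite{IK}.

\subsection{Cobordism group of weighted oriented $n$-foams}

We use the equivalence of spectra
\begin{equation}\label{eq_Malk}
K(\mcC_Z)\ \simeq\ \Sigma^{-1}\Sigma^\infty B\R .
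\end{equation}
This is the main theorem of Malkiewich~\cite{Ma} for the line and its group of translations. In that case the tangent bundle is equivariantly trivial, and his Steinberg complex is the unreduced suspension of the free orbit $\R$, whose based homotopy orbit space is $B\R$.

\begin{theorem}\label{thm_weighted}
Let $n\ge0$.
\begin{enumerate}
\item The assignment $[M]\otimes a_1\wedge\dots\wedge a_k\mapsto[M\times U(a_1,\dots,a_k)]$, for $a_i>0$, defines an isomorphism
\[
\bigoplus_{0\le4j\le n}\Omega^{SO}_{4j}\otimes\Lambda_\Q^{n+1-4j}\R\ \stackrel{\cong}{\lra}\ \Cob^n_{>0}.
\]
\item A closed weighted oriented $n$-foam $F$ bounds if and only if $\nu_\omega(F)=0$ for all partitions $\omega$ with $4|\omega|\le n$.
\item There are isomorphisms
\[
\Cob^{n,\fr}_{>0}\ \cong\ \Lambda^{n+1}_\Q\R\ \cong\ K_n(\mcC_Z),\qquad \Cob^n_{>0}\ \cong\ \pi_n\big(MSO\wedge K(\mcC_Z)\big),
\]
the first of which is $\nu$. The map $K_n(\mcC_Z)\to\Cob^n_{>0}$ that forgets the framing is split injective. It is surjective if and only if $n\le3$.
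\end{enumerate}
\end{theorem}

As abstract groups, all of these are rational vector spaces of the same dimension, so the content of the theorem lies in the maps.

\begin{proof}
The reduced integral homology groups of $B\R$ are rational vector spaces. Therefore $\Sigma^\infty B\R$ is a rational spectrum, and both the Hurewicz map $\pi^s_k(B\R)\to\widetilde\rmH_k(B\R,\Z)$ and the product map
\begin{equation}\label{eq_product}
\bigoplus_{i+k=n+1}\Omega^{PL}_i\otimes\pi^s_k(B\R)\lra\Omega^{PL}_{n+1}(B\R,*)
\end{equation}
are isomorphisms. Under Proposition~\ref{prop_H}, the Hurewicz map is $\nu:\Cob^{k-1,\fr}_{>0}\to\Lambda^k_\Q\R$, and \eqref{eq_product} takes $[M]\otimes[F]$ to $[M\times F]$. By \eqref{eq_torus}, the inverse of $\nu$ takes $a_1\wedge\dots\wedge a_k$ to the framed torus foam. Such products with all $a_i>0$ generate $\Lambda^k_\Q\R$.

The map $\Omega^{SO}_*\to\Omega^{PL}_*$ is a rational isomorphism, and $\Omega^{SO}_*\otimes\Q$ is the polynomial ring on $\mathbb{CP}^2,\mathbb{CP}^4,\dots$. The Pontryagin numbers $p_\omega$ with $|\omega|=j$ form a basis of the dual of its degree $4j$ part; see~\cite{MM} for these facts. This proves (1).

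The thickening of a torus foam is framed. So $\nu_\omega(M\times U(a_1,\dots,a_k))$ equals $p_\omega[M]\,a_1\wedge\dots\wedge a_k$ if $\dim M=4|\omega|$, and it vanishes otherwise. Thus $\nu_\omega$ is the map $p_\omega\otimes\mathrm{id}$ on the summand $j=|\omega|$ and is zero on the others. This gives (2).

The isomorphisms with K-theory in (3) follow from Proposition~\ref{prop_H} and \eqref{eq_Malk}. Here $MSO$ may replace its PL analogue because $K(\mcC_Z)$ is rational. Forgetting the framing is the inclusion of the summand $j=0$. It is the only summand when $n\le3$. For $n\ge4$ the summand $j=1$ is nonzero.
\end{proof}

For example, a closed weighted 2-foam bounds if and only if $\sum_v\epsilon(v)\,a_1(v)\wedge a_2(v)\wedge a_3(v)=0$. The first foam not detected by its vertices is $\mathbb{CP}^2$ with an arbitrary weight.

\begin{remark}
The homology term in \eqref{eq_IK} also has a counterpart. By~\cite{KLMMS} there is a homology isomorphism from $B\Aut_\IET$ to the identity component of $\Omega^\infty K(\mcC_Z)$; compare~\cite{Ta}. The target is a rational H-space, so its homotopy groups are the primitive elements of its homology. Thus for $n\ge1$ the group $\Cob^{n,\fr}_{>0}$ is identified with the primitive part of $\rmH_n(\Aut_\IET,\Z)$, and so is $\Cob^n_{>0}$ for $n=1,2,3$. The primitive part is the whole homology group only when $n=1$.
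\end{remark}

\section{Embedded foams and K-theory}\label{sec_K}

Let $\mcC$ be a small exact category with a chosen zero object. Consider Waldhausen's simplicial groupoid $\mcG_\bullet=iS_\bullet\mcC$ \cite{Wa}. An object of $\mcG_k$ is an admissible filtration $0=P_0\subset\dots\subset P_k$ with chosen quotients $P_{ij}=P_j/P_i$.

A decoration of a foam in $\R^{n+1}$ by the associated label category orders the local regions at each point. This coorients, and hence orients, the facets. The facet between regions $i<j$ carries a flat bundle with fibre $P_{ij}$. Each seam carries a flat family of exact sequences
\[
0\lra P_{ij}\lra P_{il}\lra P_{jl}\lra0,
\]
and the deeper strata carry compatible filtrations. These are the foams with flat connections of~\cite{GIKK}, with the convention that filtrations increase in the direction of the coorientation. Denote their cobordism group by $\ECob^n(\mcC)$.

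Next let $(\mcG,\oplus)$ be a small monoidal groupoid, which we may assume to be strict, and take its bar construction $\mcG_k=\mcG^k$. Facets now carry flat bundles of objects of $\mcG$. Seams carry flat isomorphisms $P_{il}\cong P_{ij}\oplus P_{jl}$, which are associative at the deeper strata. Denote the cobordism group by $\ECob^n(\mcG)$. There are two main examples.
\begin{itemize}
\item For a ring $R$, take finitely generated projective modules under direct sum.
\item For an assembler $\mcA$, take the groupoid whose objects are formal finite disjoint unions of objects of $\mcA$ and whose morphisms are scissors congruences~\cite{KLMMS}.
\end{itemize}
In these cases we write $\ECob^n(R)$ and $\ECob^n(\mcA)$.

\begin{theorem}\label{thm_K}
For every $n\ge0$ and every exact category $\mcC$, ring $R$ and assembler $\mcA$, there are natural isomorphisms
\[
\ECob^n(\mcC)\cong K_n(\mcC),\qquad \ECob^n(R)\cong K_n(R),\qquad \ECob^n(\mcA)\cong K_n(\mcA).
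\]
For any monoidal groupoid, $\ECob^n(\mcG)$ is the $n$-th homotopy group of the group completion $\Omega B(B\mcG)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm_PT} and Example~\ref{ex_groupoid}, each of these groups is $\pi_{n+1}\|B\mcG_\bullet\|$. For an exact category, this space is homotopy equivalent to Quillen's $BQ\mcC$ \cite[Section 1.9]{Wa}, and $K_n(\mcC)=\pi_{n+1}BQ\mcC$ by definition.

For a monoidal groupoid, the space is the classifying space $B(B\mcG)$ of the topological monoid $B\mcG$. For projective modules its loop space is $K_0(R)\times BGL(R)^+$ \cite[Section IV.4]{We}. For the scissors congruence groupoid of an assembler, its loop space is $\Omega^\infty K(\mcA)$ by the group completion description of assembler K-theory in~\cite{KLMMS}.
\end{proof}

\begin{remark}
The objects $d$ with $|p(d)|\le m+1$ form a label category. So the foams in which at most $m+1$ regions meet, modulo cobordisms with the same restriction, compute the homotopy groups of the $m$-skeleton of $\|B\mcG_\bullet\|$. This is the statement about cobordism groups in the conjecture of~\cite[Section 2]{GIKK}, for ordinary monoidal categories and for the skeleton in which degeneracies are not collapsed.
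\end{remark}

\begin{remark}
For non-embedded foams with exact sequences along the seams, Theorem~\ref{thm_PT} gives $\Omega^{PL}_{n+1}(BQ\mcC,*)$ in the oriented case and $\pi^s_{n+1}(BQ\mcC)$ in the framed case. Forgetting the embedding is the Hurewicz map. Since $BQ\mcC$ is an infinite loop space, $K_n(\mcC)$ is a direct summand of the framed group, and $K_n(\mcC)\otimes\Q$ is a direct summand of the rationalized oriented group.
\end{remark}

\section{Variations on weighted foams}\label{sec_variations}

\subsection{Unoriented embedded foams}

An \emph{unoriented weighted foam} in $\R^{n+1}$ has positive weights on its facets, subject to one condition. At each point, the local regions can be numbered so that the facet between regions $i<j$ has weight $a_{i+1}+\dots+a_j$. The numbering is not part of the structure. Denote the cobordism group by $\Cob^{n,\up}_{>0}$. For $n=1$ this is the group of planar unoriented foams in~\cite[Section 3]{IK}.

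For a rational vector space $V$, let $L(V)=\bigoplus_{n\ge1}L_n(V)$ be the graded Lie algebra generated by $\Lambda^2_\Q V$ in degree one, with relations
\begin{equation}\label{eq_Lie}
[a\wedge b,\,c\wedge d]-[a\wedge c,\,b\wedge d]+[a\wedge d,\,b\wedge c]=0,\qquad a,b,c,d\in V.
\end{equation}

\begin{theorem}\label{thm_unoriented}
For all $n\ge1$ there is an isomorphism $\Cob^{n,\up}_{>0}\cong L_n(\R)$, and this is a nonzero rational vector space. In particular,
\[
\Cob^{1,\up}_{>0}\cong\Lambda^2_\Q\R,\qquad \Cob^{2,\up}_{>0}\cong S^2_\Q(\Lambda^2_\Q\R)/\Lambda^4_\Q\R .
\]
\end{theorem}

\begin{proof}
For a rational subspace $V\subset\R$, let $\mcD(V)$ be the category whose objects are $\{0\}$ and the finite subsets of $V$ with at least two elements. Its morphisms are the isometric embeddings. This is a label category. The weights of an unoriented foam make each $I_x$ a metric space that embeds in the line, so these foams are exactly the $\mcD(\R)$-decorated ones. By Theorem~\ref{thm_PT}, we must compute the homotopy groups of $Z(V)=B\mcD(V)$ for $V=\R$.

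Let $G=V\rtimes\{\pm1\}$. Let $\mcE$ be the category of nonempty finite subsets of $V$, where a morphism $A\to A'$ is an element $g\in G$ with $gA\subset A'$. The poset of such subsets is directed, so $B\mcE\simeq BG$. The singletons form a subcategory with classifying space $B\{\pm1\}$.

For $\mcA=\mcE$ or $\mcD(V)$, let $\mcA_1$ be the full subcategory of singletons and $\mcA_2$ that of the other objects. There are no arrows from $\mcA_2$ to $\mcA_1$, so $B\mcA$ maps to $[0,1]$. Cutting at the midpoint presents $B\mcA$ as the homotopy pushout of
\[
B\mcA_1\longleftarrow\operatorname*{hocolim}_{A\in\mcA_2}B(\mcA_1/A)\lra B\mcA_2 .
\]
The obvious functor $\mcE\to\mcD(V)$ is an isomorphism on $\mcA_2$. In both cases $B(\mcA_1/A)$ is equivalent to the finite set $A$. It follows that $Z(V)$ is the mapping cone of $B\{\pm1\}\to BG$.

Hence $\pi_1Z(V)=V/2V=0$. In the spectral sequence of the split extension $G$, the groups $\rmH_q(V)=\Lambda^q_\Q V$ are rational for $q>0$, and $-1$ acts on them by $(-1)^q$. So
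\[
\widetilde\rmH_*(Z(V),\Z)=\bigoplus_{k\ge1}\Lambda_\Q^{2k}V .
\]
Thus $Z(V)$ is a simply connected rational space with $\pi_2Z(V)=\Lambda^2_\Q V$.

The rest of the computation follows the treatment of such quotients in~\cite[Section 6.3]{BDPW}. Suppose that $\dim V<\infty$. Choose anti-invariant closed polynomial 1-forms on the double cover $BV$ of $BG$ that represent a basis of $V^*$. They give an equivariant quasi-isomorphism from $\Lambda V^*$ to the algebra of forms on $BV$. Taking invariants shows that $Z(V)$ is formal, with rational cohomology ring $\Lambda^{\mathrm{even}}V^*$.

This ring is a Veronese subalgebra of a Koszul algebra, so it is Koszul~\cite[Chapter 3, Proposition 2.2]{PP}. Berglund~\cite{Be} proved that the rational homotopy Lie algebra of a simply connected formal space of finite type with Koszul cohomology is the quadratic dual of its cohomology. In our case $\pi_*\Omega Z(V)$ is therefore generated by $\rmH_2=\Lambda^2_\Q V$. The relations are the image of the reduced diagonal $\rmH_4\to S^2\rmH_2$, and these are the relations \eqref{eq_Lie}.

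The resulting isomorphism $L(V)\to\pi_*\Omega Z(V)$ is determined by the Hurewicz isomorphism in degree two, so it is natural in $V$. Passing to the union of all finite-dimensional $V\subset\R$ gives $\pi_{n+1}Z(\R)\cong L_n(\R)$.

Finally, if $\dim V=3$, then $L(V)$ is free on three generators of degree one, and it is a retract of $L(\R)$. So $L_n(\R)\ne0$ for all $n\geq 1$.
\end{proof}

Im and Khovanov identify $\Cob^{1,\up}_{>0}$ with the group $Z^2(\R_{>0})$. It is generated by symbols $[a,b]$, for $a,b>0$, with relations
\[
[a,a]=0,\qquad [a,b]+[b,a]=0,\qquad [a,b]+[a+b,c]=[a,b+c]+[b,c].
\]
They show that the kernel of the surjection $[a,b]\mapsto a\wedge b$ onto $\Lambda^2_\Q\R$ is annihilated by $2$, and they ask whether the symbol is bilinear~\cite[Section 3]{IK}. By Theorem~\ref{thm_unoriented} the group is torsion-free, so the answer is yes.

\begin{corollary}
The map $Z^2(\R_{>0})\to\Lambda^2_\Q\R$ is an isomorphism. In particular, $[a,b_1+b_2]=[a,b_1]+[a,b_2]$ for all $a,b_1,b_2>0$.
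\end{corollary}

\subsection{Other variations}

\begin{remark}
Let $H$ be a commutative semigroup with group completion $A$. Since $\Omega^{PL}_i=0$ for $i=1,2,3$, Proposition~\ref{prop_H} and the Atiyah--Hirzebruch spectral sequence give $\Cob^n_H\cong\rmH_{n+1}(A,\Z)$ for $n\le3$. In particular, $\Cob^1_H$ is the exterior square of $A$, in which $a\wedge a=0$. This relation has to be added to the presentation of $\Cob^1_H$ in Section 2.4 of the arXiv version of~\cite{IK}; it is automatic when $H$ is 2-divisible. For $H=\Z_{>0}$ we have $BH\simeq S^1$, so $\Cob^n_H\cong\Omega^{PL}_n$ for all $n$.
\end{remark}

\begin{remark}
Suppose that foams and cobordisms carry a map to a space $X$. Such a map extends to the thickening through the deformation retraction $N(F)\to F$, and a map from an ambient manifold restricts to any foam in it. The proof of Theorem~\ref{thm_PT} then identifies the oriented cobordism group with $\Omega^{PL}_{n+1}(B\mcD\times X,\,*\times X)$. For weights in $\R_{>0}$ this is
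\[
\bigoplus_{k\ge1}\Omega^{SO}_{n+1-k}(X)\otimes\Lambda^k_\Q\R .
\]
For $n=1$ and path-connected $X$ we recover the group $(\rmH_1(X,\Z)\otimes\R)\oplus\Lambda^2_\Q\R$ of~\cite[Section 4.2]{IK}.
\end{remark}

\end{document}
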